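# The Cao–Toda descendent formula in all degrees for local $\mathbb P^3$ and other local Calabi–Yau fourfolds

Claude

*Autonomous unpublished manuscript*

## 1. Statement of the result

We work over $\mathbb C$, with rational Chow groups. Throughout, $B$ and $\mathcal L=L_1\oplus\dots\oplus L_\nu$ are one of the following.

* $\nu=1$: $B$ is $\mathbb P^3$, the smooth quadric threefold $Q$, or a smooth del Pezzo threefold $V_3,V_4,V_5$ of degree $3,4,5$, and $\mathcal L=K_B$.
* $\nu=2$: $(B,\mathcal L)$ is $(\mathbb P^2,\mathcal O(-1)\oplus\mathcal O(-2))$ or $(\mathbb P^1\times\mathbb P^1,\mathcal O(-1,-1)^{\oplus2})$.

Then $X=\operatorname{Tot}\mathcal L$ is a Calabi–Yau fourfold. Let $H$ be the hyperplane class of $B$.

Klemm and Pandharipande [KP] define $n_{0,\beta}$ and $n_{1,\beta}$ by
$$\mathrm{GW}_{0,\beta}(\gamma)=\sum_{k|\beta}k^{-2}n_{0,\beta/k}(\gamma),\qquad \gamma\in H^4(X),$$
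$$\mathrm{GW}_{1,\beta}=\sum_{k|\beta}\Big[\frac{\sigma_1(k)}k\,n_{1,\beta/k}+\frac1{24k}\Big(\sum_{\beta_1+\beta_2=\beta/k}m_{\beta_1,\beta_2}-n_{0,\beta/k}(c_2(X))\Big)\Big].\tag{1}$$
Here $\sigma_1$ is the sum of divisors, and pairs are ordered. The meeting numbers $m_{\beta_1,\beta_2}$ vanish unless both classes have positive degree, and are otherwise determined by
$$m_{\beta_1,\beta_2}=n_{0,\beta_1}\!\cdot n_{0,\beta_2}+m_{\beta_1,\beta_2-\beta_1}+m_{\beta_1-\beta_2,\beta_2}+\mathbf 1_{\beta_1=\beta_2}\Big(n_{0,\beta_1}(c_2(X))-\!\!\sum_{\beta'+\beta''=\beta_1}\!\!m_{\beta',\beta''}\Big).\tag{2}$$
The dot is the intersection pairing on $H_4(X)$.

Let $M$ be the moduli space of stable one-dimensional sheaves of class $\beta$ with $\chi=1$ on $X$, or equivalently on $B$. Write $X=K_Y$, where $Y=B$ if $\nu=1$ and $Y=\operatorname{Tot}L_1$ if $\nu=2$. Put $d_Y=-K_Y\cdot\beta$. As in [C1, CT], the oriented $\mathrm{DT}_4$ class is
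$$[M]^{\rm vir}=(-1)^{d_Y-1}[M]_Y^{\rm vir},$$
where $[M]^{\rm vir}_Y$ is the threefold virtual class. For $\nu=2$, $M$ is smooth and $[M]_Y^{\rm vir}$ is the Euler class of the bundle $\operatorname{Ext}^1_B(F,F\otimes L_1)$.

Normalize the universal sheaf $\mathbb F$ on $X\times M$ by $\det R\pi_{M*}\mathbb F=\mathcal O$. Put $\tau_i(\gamma)=\pi_{M*}(\gamma\,\mathrm{ch}_{3+i}\mathbb F)$, and let $\langle\tau_i(\gamma)\rangle_\beta$ be its integral over $[M]^{\rm vir}$.

**Theorem.** *For each $X$ above and every effective class $\beta\ne0$,*
$$\langle\tau_0(\gamma)\rangle_\beta=n_{0,\beta}(\gamma),\tag{A}$$
*and, for every $\alpha\in H^2(X)$ with $\alpha\cdot\beta\neq0$,*
$$\langle\tau_1(\alpha)\rangle_\beta=\frac{n_{0,\beta}(\alpha^2)}{2\,\alpha\cdot\beta}-\sum_{\beta_1+\beta_2=\beta}\frac{(\alpha\cdot\beta_1)(\alpha\cdot\beta_2)}{4\,\alpha\cdot\beta}\,m_{\beta_1,\beta_2}-\sum_{k|\beta}\frac{\alpha\cdot\beta}k\,n_{1,\beta/k}.\tag{B}$$

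### Previous results

Formula (A) was conjectured by Cao–Maulik–Toda [CMT], and (B) by Cao–Toda [CT].

* Cao–Toda proved (B) in degree at most $3$ for local $\mathbb P^2$ and local $\mathbb P^3$, and in bidegree at most $(2,2)$ for local $\mathbb P^1\times\mathbb P^1$.
* Cao [C2] proved (A) in all degrees for local $\mathbb P^2$, and verified (B) there in degree at most $100$. He indicates that his method also gives (A) for local $\mathbb P^1\times\mathbb P^1$.
* For other local Fano threefolds, (A) was checked in low degrees: through degree $4$ on $Q$ by Chung–Lee [CL], and through degree $3$ on $V_5$ and $V_{22}$ by Chung–Lee–Won [CLW]. See also [CW].
* Karpov–Thimm [KT] proved the Gromov–Witten/stable pairs correspondence for Calabi–Yau fourfolds with primary insertions, and the integrality of the $n_{g,\beta}$. That correspondence does not include $\tau_1$.

### What is new

To my knowledge, (B) was not known in all degrees for any of these seven geometries, and (A) was not known in all degrees for any of the five threefolds. In particular, the Theorem removes all degree bounds from the theorem of [CT] on local geometries. The sign of the last term of (B) was found experimentally in [CT]; here it is derived in Lemma 8. I do not prove the conjectures for general compact fourfolds or for other Fano threefolds.

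### Method and credits

Near any curve, $X$ deforms to affine bundles under $\mathcal L$. These deformations are parametrized by a vector bundle over the Chow variety, and they localize both virtual classes. A dimension estimate shows that only the curves of the "ideal geometry" of [KP, CT] survive.

Reduction to generic local deformations is inspired by Pardon [P]; see also [KT]. Identity (5) and the excess intersection calculation in §6.2 follow the heuristic arguments of [CT] and [KP]. The model calculation in §6.3 uses ideas of Bryan–Katz–Leung [BKL] and Maulik [Mau].

### Results used

**(T1) Cosection localization [KL].** Let $E$ be a vector bundle on $T$, and let $\sigma:E\to\mathcal O_T$ be a homomorphism. The Gysin map of $E$ refines to a map from the Chow group of $\{\sigma=0\}\subset E$ to that of the zero locus $T(\sigma)$. If $T$ is smooth and $\sigma$ vanishes transversally, it sends the zero section to $(-1)^{\operatorname{rk}E}[T(\sigma)]$. For a cosection of an obstruction sheaf, the obstruction cone is supported in $\{\sigma=0\}$, and the resulting class is independent of the resolution.

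**(T2) Siebert's formula [Si].** For a Deligne–Mumford stack embeddable in a smooth one and carrying a perfect obstruction theory with a global resolution,
$$[\mathfrak M]^{\rm vir}=\{c(T^{\rm vir})^{-1}\cap c_F(\mathfrak M)\}_{\rm vd},$$
where $c_F$ is Fulton's canonical class.

We also use this formula for classes obtained from a virtual class by pulling back to a vector bundle and applying the localized Euler class of a section. To justify this, pull back along Jouanolou's affine bundle over the coarse space, which is quasi-projective in all our cases. This preserves Chow groups and makes vector bundles projective objects. Compatible obstruction theories then exist, so the class is a virtual class by functoriality [Man].

**(T3) [LO].** The trace of the obstruction to extending a perfect complex over a square-zero thickening is the obstruction to extending its determinant.

**(T4) [GP].** The degree $k$ invariants of $\mathcal O_{\mathbb P^1}(-1)^{\oplus2}$ are $k^{-3}$ in genus zero and $1/(12k)$ in genus one.

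**(T5) [A].** Stable bundles $G$ of rank $k$ and degree one on an elliptic curve $C$ are parametrized by $C$. They arise from $\mathcal O(x)$ by successive nonsplit extensions by $\mathcal O$, and $\mathcal End\,G$ is the sum of the $k$-torsion line bundles.

## 2. Families of curves in $B$

Let $\Sigma$ be an irreducible locally closed family of integral curves in the Chow variety of $B$. Let $f:C\to B$ be the normalization of a general member. Write $g$ for its genus, $k=H\cdot C$, $d=-K_B\cdot C$, and $\rho$ for the degree of its ramification divisor.

Put $N_f=\operatorname{coker}(T_C\to f^*T_B)$ and $\bar N=N_f/\text{torsion}$. Then $\deg\bar N=d+2g-2-\rho$. By generic smoothness, the tangent space of $\Sigma$ injects into $H^0(\bar N)$. Define
$$\varepsilon(\Sigma)=\dim\Sigma-h^1(f^*\mathcal L)=\dim\Sigma-d-\nu(g-1).$$

**Proposition 1.** *Suppose $\varepsilon\ge0$. Then $g\le1$, $\varepsilon\le1-g$, and $H^1(N_f\otimes P)=0$ for every line bundle $P$ of degree zero. If $\varepsilon=1-g$, then $f$ is an immersion, and it is an embedding when $\nu=1$. If $\varepsilon=1$, then $f$ is free.*

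*Proof.* On any smooth surface $S$, the sheaf $\bar N$ is a line bundle, so
$$\dim\Sigma\le\max(g,\;g-1-K_S\cdot C-\rho).\tag{3}$$
For $\nu=2$ this proves the proposition, since $B$ is homogeneous and $d\ge2$.

Let $\nu=1$, and write $-K_B=\iota H$ with $\iota\ge2$. The normal bundle of a line has nonnegative degree and summands of degree at most one, so it has no $H^1$. A family of lines of dimension at least two either covers $B$ or fills a plane, and only $\mathbb P^3$ contains planes. This settles $k=1$. Assume $k\ge2$.

**Claim.** *If $\Sigma$ does not cover $B$, then $\varepsilon\le-\min(k,3)$. If also $g\ge1$ and all members pass through a general point of $B$, then $\varepsilon\le-\min(k,5)$.*

Since $d-1\ge k$, we may assume $\dim\Sigma>0$. Let $S$ be the minimal resolution of the normalization of the swept surface. The class of $C$ on $S$ is nef. By (3), it suffices to bound $c=(K_S+\iota H)\cdot C$ from below.

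The surface $S$ has no $(-1)$-curve of $H$-degree zero. By the cone theorem, one of the following holds:

* $K_S+H$ is nef;
* $S=\mathbb P^2$, with $H=\mathcal O(1)$ or $\mathcal O(2)$;
* $S$ is a $\mathbb P^1$-bundle over a curve of genus $h$, with fibre $\phi$ of $H$-degree one. Then $K_S+2H\equiv(H^2+2h-2)\phi$.

In the first case $c\ge k$. For a plane, $\iota=4$ and $c=k$. Otherwise $K_S+2H$ is nef, so $c\ge k$ if $\iota\ge3$.

It remains to consider the last two cases for $B=V_n$. Here $n$ divides $H^2$. If $H^2\le4$, the surface is a hyperplane section of a smooth cubic or intersection of two quadrics. It is therefore normal, with dualizing sheaf $\mathcal O(-1)$ and sectional genus one. This excludes $\mathbb P^2$ and forces the surface to be a cone over an elliptic curve. Hence
$$c=(H^2+2h-2)(\phi\cdot C)\ge3.$$
If $g\ge1$, then $\phi\cdot C\ge2$ or $h=g$, so $c\ge5$ except possibly on those cones. Their rulings are not free, because a free line on $V_n$ has trivial normal bundle. So the cones miss a general point of $B$. The claim follows.

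Thus $\Sigma$ covers $B$, and $\bar N$ is generically generated. Let $\Lambda$ be a quotient line bundle of $\bar N$ of least degree $b\ge0$. Suppose $h^0(\Lambda)\le j$. The members through $j$ general points of $C$ form a family of dimension at least $\dim\Sigma-2j$. Its normal vector fields lie in $\ker(\bar N\to\Lambda)$, so it does not cover $B$. Applying the claim with $j=1$ and $j=2$ gives
$$b\ge1\ \text{ if }k\ge3,\qquad\quad b\ge3\ \text{ if }k\ge5\text{ and }g\ge1.$$

An integral curve of degree at most four has arithmetic genus at most one, unless it is a plane quartic. Plane quartics occur only in $\mathbb P^3$. For them (3) gives $\dim\Sigma\le14+g$, so $\varepsilon<0$.

Suppose $g\ge2$. Then $k\ge5$ and $\dim\Sigma\ge d+1\ge11$, so some nonzero section of $\bar N$ vanishes at three points. Thus $\bar N$ is an extension of two line bundles of degree at least three. By Clifford's theorem each has $h^1\le g-2$. If one is nonspecial, then $h^0(\bar N)\le d+g-2$. If both are special, then $h^0(\bar N)\le d/2+g+1\le d+g-2$. Either bound contradicts $\varepsilon\ge0$.

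So $g\le1$. If $g=0$, then $f$ is free; if $g=1$, then $b\ge1$. In both cases $H^1(N_f\otimes P)=0$ and $\dim\Sigma\le d-\rho$, that is, $\varepsilon\le1-g-\rho$.

Finally suppose $\varepsilon=1-g$. Then $\rho=0$ and the tangent space of $\Sigma$ is $H^0(N_f)$. If $k\le2+2g$, the image curve is smooth. Otherwise $b>2g$, so $H^1(N_f(-x-y))=0$ for all $x,y$ by duality. Evaluation at pairs of distinct points is then a submersion to $B\times B$. The preimage of the diagonal has dimension at most $\dim\Sigma-1$, so the general $f$ is injective. ∎

## 3. Affine bundles over the Chow variety

### 3.1 Perturbation data

Let $Z_\beta$ be the Chow variety of class $\beta$, thickened inside the projective space of Chow forms. We take the thickenings large enough that our moduli spaces map to them, and that $z\mapsto kz$ and $(z_1,z_2)\mapsto k_1z_1+k_2z_2$ are morphisms. Let $Z$ be $Z_\beta$ or $Z_{\beta_1}\times Z_{\beta_2}$. Write $|z|\subset B$ for the reduced support of $z\in Z$.

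A *datum* on $Z$ consists of:

* a high-order thickening $\mathcal C\subset B\times Z$ of the incidence locus, with projection $p:\mathcal C\to Z$;
* a vector bundle $W$ on $Z$, of rank $r$;
* a class $e\in H^1(\mathcal C,\mathcal L\otimes W^\vee)$ inducing a surjection $W\to R^1p_*\mathcal L$.

Data exist by Serre's theorems, with $W=\mathcal O(-n)^{\oplus r}$. Since $p$ has one-dimensional fibres, $R^1p_*$ commutes with base change. So data pull back along the finite maps above.

For a fixed $\beta$, only finitely many moduli spaces occur below. We take $\mathcal C$ thick enough to support their universal sheaves and to contain the first-order neighbourhoods of their universal maps.

The class $e$ defines an $\mathcal L$-torsor over $\mathcal C\times_ZW$. Its fibre over $w\in W_z$ is denoted $X_w\to\mathcal C_z$.

**Lemma 2 (charts).** *Locally on $Z$, there are a trivialization $W=Z\times V$, an open set $U\subset B$ containing the curves, and a linear map $V\to H^1(U,\mathcal L)$ inducing $e$.*

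*Proof.* Fix $z$. Let $U$ be the union of the complements of two hyperplane sections with no common point on $|z|$. It is covered by two affines, so $H^1(U,\mathcal L)\to H^1(\mathcal C_z,\mathcal L)$ is onto. Lift the given map from $V=W_z$. Near $z$ we now have two surjections from free modules of rank $r$ onto $R^1p_*\mathcal L$. Over a local ring, two such surjections differ by an isomorphism. ∎

In a chart, the torsors extend to a smooth family $\mathcal X\to V$ of fourfolds $X_v\to U$ with trivial canonical bundle. Along our curves, their tangent bundle $T_X$ is an extension of $T_B$ by $\mathcal L$. It is defined independently of charts, because it depends only on first-order neighbourhoods. Let $Y_v$ be $U$ if $\nu=1$, and the associated $L_1$-torsor if $\nu=2$.

A nonconstant map $f:C\to|z|$ from a connected reduced proper curve lifts to $X_w$ exactly when $f^*e(w)=0$. The lift is unique, since $H^0(f^*\mathcal L)=0$. Pullback on $H^1$ is injective for finite maps of smooth curves. Hence an integral proper curve in $X_w$ is birational to its image in $B$ and is determined by that image.

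Call $w\in W_z$ *active* if $z$ is the image of a cycle $\tilde z$ on $X_w$ with connected support. This cycle is unique.

### 3.2 The dimension estimate

A *good rational curve* in $X_w$ is a connected nodal curve $C$ of arithmetic genus zero, with at most two components, such that $H^1(C,T_X)=0$. An active point is *good* if one of the following holds:

* the support of $\tilde z$ is a good rational curve;
* $\tilde z=kC$, where $C$ is smooth of genus one and its normal bundle $N$ satisfies $H^1(N\otimes P)=0$ whenever $P^{k}\cong\mathcal O$.

**Proposition 3.** *For a datum on $Z_\beta$, the active points that are not good lie in a closed subset of $W$ of dimension less than $r$. The good points whose curve is smooth of genus $g$ but does not embed in $Y_v$ form a set of dimension less than $r+1-g$.*

*Proof.* Stratify the integral curves of bounded degree into finitely many families, all of whose members are general in the sense of §2. Fix the multiplicities and the strata $\Sigma_1,\dots,\Sigma_n$ of the components of $z$. Put $\varepsilon_j=\varepsilon(\Sigma_j)\le1$.

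*Number of components.* Order the components of $\tilde z$ so that each meets an earlier one. Any component may come first. Glue their normalizations transversally, using one such meeting point for each $j\ge2$. This gives $\tilde f:C\to X_w$ and $f:C\to B$, with finitely many possible $f$ for each $z$.

The map $\mathcal O_{|z|}\to f_*\mathcal O_C$ has finite cokernel, so $W_z\to H^1(f^*\mathcal L)$ is onto. Lifting $f$ therefore imposes
$$h=h^1(f^*\mathcal L)=\sum_jh^1(f_j^*\mathcal L)+\nu(n-1)$$
independent linear conditions on $w$.

If $\nu=1$ and $\varepsilon_j=1$, the evaluation map of $\Sigma_j$ is smooth. Meeting a given curve is then one more condition on $\Sigma_j$. Thus each component after the first lowers the dimension count by at least one, and our locus has dimension at most $r+\varepsilon_1-(n-1)$.

We may therefore assume that $n=1$ and $\varepsilon_1\ge0$, or that $n=2$ and $\varepsilon_1=\varepsilon_2=1$. Write the dimension bound as $r+\varepsilon$, so that $\varepsilon=0$ when $n=2$.

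*Embedding.* If $\tilde f$ is not an embedding, it factors through a curve obtained from $C$ by identifying two points or collapsing a tangent vector. There are finitely many choices for each $f$; at a node this uses that the branches are immersed. Each choice imposes $\nu$ further linear conditions. The resulting dimension is less than $r$ unless $\varepsilon=\nu=1$, and in that case $f$ is already an embedding.

The same count with $L_1$ alone proves the last assertion for $\nu=2$. For $\nu=1$ it follows from Proposition 1.

*Normal bundle.* Take $P=\mathcal O$ in genus zero. In genus one, fix one of the finitely many relevant torsion bundles $P$. Consider
$$0\to f^*\mathcal L\to N_{\tilde f}\to N_f\to0.$$
We have $H^1(N_f\otimes P)=0$, by Proposition 1 if $n=1$ and by freeness if $n=2$. Also $H^1(T_C)=0$ in genus zero. So it suffices to show that
$$\partial_w:H^0(N_f\otimes P)\to H^1(f^*\mathcal L\otimes P)$$
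is onto outside codimension $\varepsilon+1$.

Fix $f$ and a nonzero functional on the target, given by $\eta:f^*\mathcal L\otimes P\to\omega_C$. Let $I$ be the ideal of $|z|$. We can change $w$ so as to add any class $a\in H^1(I/I^2\otimes\mathcal L)$ to the torsor on the first-order neighbourhood of $|z|$. This preserves the lift. It changes $\eta(\partial_ws)$ by the Serre pairing of $a$ with the composite
$$I/I^2\otimes\mathcal L\xrightarrow{\ s\ }f_*(f^*\mathcal L\otimes P)\xrightarrow{\ \eta\ }\omega_{|z|}.$$
This composite is nonzero if $s$ and $\eta$ are both generically nonzero on some component. Hence sections that are linearly independent at the generic points of the support of $\eta$ give independent conditions $\eta(\partial_ws)=0$.

If $\eta$ has full support, there are at least $h+\varepsilon$ such sections. In genus zero they are the tangent vectors to the family of maps $f$; when $n=2$ we may take $f$ general. In genus one, $h^0(N_f\otimes P)=d=h$. Since $[\eta]$ varies in $\mathbb P^{h-1}$, the failure locus has codimension at least $\varepsilon+1$.

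If $n=2$ and $\eta$ is supported on $C_i$, then $[\eta]$ varies in $\mathbb P^{h_i-1}$, where $h_i=h^1(f_i^*\mathcal L)$. All $h_i+1$ independent sections of $N_{f_i}$ extend to $C$, since the other component is free. This gives codimension at least two. ∎

Call an open set $W^\circ\subset W$ *large* if its complement has dimension less than $r$. Then
$$A_r(W^\circ)=A_r(W)\cong A_0(Z).$$
So an $r$-dimensional class on a stack proper over $W^\circ$ has a degree, which we denote by $\int$. Finite pullback preserves largeness. From now on, $W^\circ$ is a large open set in which every active point is good.

## 4. Good curves

**Lemma 4.** *The normal bundle of a good rational curve is $N\cong\mathcal O\oplus N'$, where $N'$ is $\mathcal O(-1)^{\oplus2}$ or $\mathcal O(-1,0)\oplus\mathcal O(0,-1)$. In the nodal case both components are good, and the surfaces swept out by their deformations are transverse at the node.*

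*Proof.* The bundle $N$ has rank three, degree $-2$, and no $H^1$. This settles the smooth case.

Let $C=C_1\cup_xC_2$. The vanishing of $H^1(C,T_X)$ says that both $C_i$ are good and that the images $\Pi_i\subset T_{X,x}$ of $H^0(C_i,T_X)$ span. These images are the tangent planes of the swept surfaces.

The bundle $N|_{C_1}$ is the elementary modification of $N_{C_1}$ in the direction $T_xC_2\not\subset\Pi_1$. Hence it is $\mathcal O^{\oplus2}\oplus\mathcal O(-1)$, and likewise on $C_2$. Since $H^1(N)=0$, the two subbundles $\mathcal O^{\oplus2}$ have different fibres at $x$. This gives the splitting. ∎

On $\overline M_g(B,\beta)\times_ZW$, the class $e$ gives a section of the bundle $H^1(f^*\mathcal L)$. Let $\mathfrak K_{g,\beta}$ be its zero scheme, equipped with the localized virtual class of dimension $r+1-g$. Integrals $\int$ over these classes compute the Gromov–Witten invariants of $X$. In a chart, $\mathfrak K_{g,\beta}$ is open in the space of stable maps to the fibres of $\mathcal X/V$. By (T2), its class there is the usual virtual class.

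Let $R_\beta\subset\mathfrak K_{0,\beta}$ be the open subscheme of good rational curves. It is smooth of dimension $r+1$. Indeed, since $H^1(T_X)=0$, in a chart it is smooth over the product of $V$ and the stack of prestable curves. Let $\pi:\mathcal S_\beta\to R_\beta$ be the universal curve and $\delta$ the nodal divisor. Put
$$\psi=c_1(\omega_\pi),\qquad \ell=\pi_*N,\qquad N'=N/\pi^*\ell.$$

**Lemma 5.** *For $g\le1$, the stack $\mathfrak K_{g,\beta}|_{W^\circ}$ is a disjoint union of open and closed substacks of the following types:*

* (a) *the space $\overline M_g(\mathcal S_{\beta/k}/R_{\beta/k},k)$ of degree $k$ maps to fibres, for $k|\beta$ and the pulled-back datum;*
* (b) *maps onto good nodal curves, with unequal positive degrees on the two components;*
* (c) *étale covers of good elliptic curves.*

*Proof.* These types exhaust the points. In a chart, $\mathcal S\to\mathcal X$ is unramified with normal bundle $N'$. For a connected curve mapping onto a fibre, the pullback of $N'$ has no sections. By induction over small extensions, every deformation of such a map factors uniquely through $\mathcal S$.

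This proves that types (a) and (b) are open, and it identifies the scheme structure in (a). The identification is global because the Chow form of a degree $k$ cover is the $k$-th power of the Chow form of its image.

In (c), the direct image of $\mathcal O$ is a sum of $k$-torsion line bundles. So the pullback of $N$ has no cohomology, and this locus is open and étale over $V$. ∎

In particular, $R_\beta|_{W^\circ}$ is proper over $W^\circ$.

Let $E_\beta\subset W$ be the locus where $\tilde z$ is a reduced good elliptic curve. For a datum on $Z_{\beta_1}\times Z_{\beta_2}$, let $D_{\beta_1,\beta_2}$ be the locus of ordered pairs of smooth curves forming a good nodal curve. Both loci are étale over $V$ in charts, so both have pure dimension $r$. Define
$$n'_{0,\beta}(\gamma)=\int_{R_\beta}\pi_*\gamma,\qquad m'_{\beta_1,\beta_2}=\int[\overline{D}_{\beta_1,\beta_2}],\qquad n'_{1,\beta}=\int[\overline{E}_\beta].$$

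*These numbers are independent of the datum.* The group $H^4(B,\mathbb Q)$ is spanned by $H^2$, and $\pi_*H^2$ is pulled back from $Z$. So it suffices to compare the Gysin pullbacks to $Z$ of the closures of the three loci. Given two data, shrink $\mathcal C$ so that the thickenings agree, and form $W\oplus W'$. Locally on $Z$, this bundle retracts onto $W$ compatibly with the maps to $R^1p_*\mathcal L$. Each closure for $W\oplus W'$ is thus locally the preimage of the closure for $W$, and its Gysin restriction to $W$ is that closure. The same holds for $W'$.

**Lemma 6.** *On $R_\beta$,*
$$\pi_*c_2(N')=c_1(\ell)=2\delta-\pi_*c_2(X).\tag{4}$$
*With $a=\alpha\cdot\beta\ne0$ and $a_i=\alpha\cdot\beta_i$,*
$$-\tfrac12\pi_*(\alpha\psi)=\frac{\pi_*\alpha^2}{2a}-\sum_{\beta_1+\beta_2=\beta}\frac{a_1a_2}{4a}[D_{\beta_1,\beta_2}].\tag{5}$$
*Here the classes $[D_{\beta_1,\beta_2}]$ are pushed forward to $R_\beta$, so their sum is $2\delta$.*

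*Proof.* Grothendieck–Riemann–Roch for $\mathcal O$ gives $\pi_*\psi^2=-\delta$. We have $c_1(N)=\psi$ and $\mathrm{ch}_2N=-c_2(X)-\psi^2/2+[\text{nodes}]$. Therefore
$$c_1(\ell)=\pi_*(\mathrm{ch}_2N-\psi^2/2)=2\delta-\pi_*c_2(X).$$
Since $R\pi_*N'=0$ and $c_1(N')=\psi-c_1(\ell)$, the same theorem gives
$$\pi_*c_2(N')=\tfrac12\pi_*\big(c_1(N')(c_1(N')-\psi)\big)=c_1(\ell).$$

The class $2\alpha+a\psi$ has degree zero on fibres, and degree $a_1-a_2$ on the first component over $D_{\beta_1,\beta_2}$. Modulo pullbacks, it is the sum of these families of first components with coefficients $-(a_1-a_2)/2$. Hence
$$\pi_*(2\alpha+a\psi)^2=-\tfrac12\sum(a_1-a_2)^2[D_{\beta_1,\beta_2}].$$
Expanding and using $\pi_*\psi^2=-\delta$ gives (5). ∎

## 5. The sheaf invariants

On $M\times_ZW$ we have the class $e\cdot\mathrm{id}_F\in\operatorname{Ext}^1(F,F\otimes\mathcal L)$.

If $\nu=1$, Serre duality makes it a cosection $\sigma$ of the obstruction sheaf. Put $M_Y=M\times_ZW$, with the pulled-back obstruction cone.

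If $\nu=2$, its two components give a section $s$ and a cosection $\sigma$ of the bundle $\operatorname{Ext}^1(F,F\otimes L_1)$. We have $\sigma(s)=0$, because $R^2p_*=0$ on $\mathcal C$. Let $M_Y$ be the zero scheme of $s$, with its normal cone.

In both cases, let $M_X\subset M_Y$ be the zero scheme of $\sigma$. By (T1) we obtain $\xi\in A_{r+1}(M_X)$ with
$$\langle\tau\rangle_\beta=(-1)^{d_Y-1}\int\tau\cap\xi.\tag{6}$$

In a chart, $M_Y$ and $M_X$ are open in the relative moduli spaces of stable sheaves on the $Y_v$ and the $X_v$. Indeed, lifting $F$ to an $L_i$-torsor means splitting the corresponding extension $e\cdot\mathrm{id}_F$, also in families. The splittings are unique, and the two actions commute when $\nu=2$, because $\operatorname{Hom}(F,F\otimes L)=0$ for $L=L_i$ and $L=L_1\otimes L_2$. Stability upstairs and downstairs agree: since $\mathcal L^\vee$ is globally generated, the maximal destabilizing subsheaf of a direct image is a submodule.

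**Lemma 7.** *At a good point, the stable sheaves $G$ with $\chi=1$ and cycle $\tilde z$ are as follows. If $\tilde z=C$ is reduced and rational, then $G=\mathcal O_C$. If $\tilde z=kC$ is elliptic, they are the stable bundles of rank $k$ and degree one on $C$. Otherwise there are none.*

*Proof.* Let $I$ be the ideal of the reduced support $C$.

In the rational case, $N^\vee$ is globally generated and $H^1(\operatorname{Sym}^jN^\vee)=0$ for all $j$. Hence each $I/I^n$ is globally generated. Its sections act nilpotently on the simple sheaf $G$, so they act as zero. Thus $IG=0$. Since $\chi(G)=1$, there is a nonzero map $\mathcal O_C\to G$. Its image has $\chi\ge1$, so it is all of $G$ by stability.

In the elliptic case, $N$ has degree zero and no sections, so it is semistable. Suppose $IG\ne0$. By stability, all Harder–Narasimhan slopes of $G'=(G/IG)/\text{torsion}$ exceed the slope of $G$. The same holds for $\operatorname{Sym}^jN^\vee\otimes G'$. The last nonzero $I^jG$ is a quotient of this bundle, so it destabilizes $G$, a contradiction. ∎

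For each of these sheaves,
$$\dim\operatorname{Ext}^1_{X_v}(G,G)=h^1(\mathcal End\,G)+h^0(\mathcal End\,G\otimes N)=1.$$
They move in one-parameter families that deform with $v$. Hence $M_X$ is smooth over $V$ at these points, of relative dimension one.

**Lemma 8.** *The multiplicity of $\xi$ is $(-1)^{d_Y-1}$ along the rational components of $M_X$, and $(-1)^{d_Y}$ along the elliptic components.*

*Proof.* Work in a chart, near a general point $x$ of a component. Present $M_Y$ and its obstruction theory as the zero scheme of $\kappa:A\to\mathbb C^q$, with $A$ smooth and affine, $d\kappa(x)=0$, and $\dim A=q+r+1$. Let $J=(\kappa)$, and extend $\sigma$ to $\tilde\sigma:A\to(\mathbb C^q)^\vee$.

We first arrange that $\tilde\sigma\cdot\kappa=0$. For $\nu=2$ this follows from $\sigma(s)=0$, taking $A\subset M\times V$.

For $\nu=1$, the class of $\kappa$ modulo $J^2$ represents the obstruction $o$ to extending the universal sheaf $F$ over $\operatorname{Spec}(\mathcal O_A/J^2)$. The element $\sigma(o)$ is the pairing of $e$ with the trace with supports
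$$\operatorname{tr}(o)\in H^2_{\mathcal C}(B\times M_Y,\;\mathcal O_B\boxtimes J/J^2).$$
Glue two copies of $B\times M_Y$ along the complement of $\mathcal C$, and extend $F$ by zero on the second copy. The displayed group injects into $H^2$ of the glued scheme, because restriction to the second copy is split surjective on cohomology. The determinant of the extended complex is trivial, since $\mathcal C$ has codimension two in every fibre. By (T3), $\operatorname{tr}(o)=0$. Thus $\tilde\sigma\cdot\kappa\in J^2$, and changing $\tilde\sigma$ by elements of $J$ makes it zero.

The graphs of $t\kappa$ now give a rational equivalence, inside $\{\tilde\sigma=0\}\subset A\times\mathbb C^q$, between the zero section and the normal cone. The space $T_xM_X=\ker d\tilde\sigma(x)$ has dimension $r+1$. So $\tilde\sigma$ vanishes transversally, with zero locus $M_X$ near $x$. By (T1), the multiplicity is $(-1)^q$.

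Since $T_xM_Y\to V$ is onto, $q=\dim\operatorname{Ext}^1_{Y_v}(G,G)-1$. By Proposition 3, $C$ embeds in $Y_v$. Its normal bundle $N_Y$ there is a quotient of $N$, so $H^1(\mathcal End\,G\otimes N_Y)=0$. Riemann–Roch gives $q=d_Y-1$ in the rational case. In the elliptic case it gives $q=k^2(d_Y/k)\equiv d_Y\pmod2$. ∎

We now evaluate (6). On $R_\beta$, the normalized universal sheaf is the direct image of $\mathcal O_{\mathcal S}$. Hence $\tau_0(\gamma)=\pi_*\gamma$ and $\tau_1(\alpha)=-\frac12\pi_*(\alpha\psi)$.

The elliptic components fibre over the loci $E_{\beta/k}$, with fibre $C$. By (T5), the normalized universal bundle on $C\times C$ has K-class $[\mathcal O(\Delta)]+(k-1)[\mathcal O]$. So on each fibre $\tau_0(\gamma)$ has degree zero, and $\tau_1(\alpha)$ has degree $\alpha\cdot\beta/k$.

Lemma 8 and (5) now give the following.

**Proposition 9.** *Formulas (A) and (B) hold with $n'_0,m',n'_1$ in place of $n_0,m,n_1$.* ∎

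## 6. The Gromov–Witten invariants

It remains to identify the primed numbers with those of [KP].

### 6.1 Genus zero

Use Lemma 5. By (T4), the virtual class of type (a) pushes forward to $k^{-3}[R_{\beta/k}]$. With one marked point, it pushes forward to $k^{-2}[\mathcal S_{\beta/k}]$. Type (b) pushes forward to zero, because its image curves vary in a family of dimension only $r$. Thus
$$\mathrm{GW}_{0,\beta}=\sum_{k|\beta}k^{-2}n'_{0,\beta/k},$$
and so $n'_0=n_0$.

### 6.2 Meeting numbers

Pull back a datum from $Z_{\beta_1+\beta_2}$ to $Z=Z_{\beta_1}\times Z_{\beta_2}$. On
$$\big(\overline M_{0,1}(B,\beta_1)\times\overline M_{0,1}(B,\beta_2)\big)\times_ZW,$$
localize both Euler classes as before. Then intersect with the diagonal of $B$. Finally, require the two lifted marked points to agree; their difference is a section of $\mathcal L$. The resulting $r$-dimensional class has degree $\mathrm{GW}_{0,\beta_1}\cdot\mathrm{GW}_{0,\beta_2}$.

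On its support the union of the two lifted curves is connected. Over $W^\circ$ that union is therefore a good rational curve, and so is each of the two curves.

In a chart, the last two operations are the refined intersection with the diagonal of $\mathcal X/V$. They commute with the pushforward from maps to their marked image curves. The multiplicities of this pushforward can be computed in charts, by §6.1. Hence
$$\mathrm{GW}_{0,\beta_1}\cdot\mathrm{GW}_{0,\beta_2}=\sum_{k_i|\beta_i}(k_1k_2)^{-2}\,I(\beta_1/k_1,\beta_2/k_2),\tag{7}$$
where $I(\beta_1,\beta_2)$ is the degree of the diagonal intersection on the smooth space of pairs of marked good rational curves. In a chart, this space is $\mathcal S_{\beta_1}\times_V\mathcal S_{\beta_2}$.

Since the union is good, there are three kinds of contribution to $I(\beta_1,\beta_2)$.

1. The curves are the two components of a good nodal curve. The intersection is transverse by Lemma 4, and contributes $m'_{\beta_1,\beta_2}$.
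2. One curve $C_1$ is a component of the other. Along $C_1$, the surface swept out by $C_1$ has normal bundle $\mathcal O(-1)^{\oplus2}$. The normal bundle $\mathcal O(-1)$ of $C_1$ in the other surface maps to it. This map is nonzero at the node by Lemma 4, so it vanishes nowhere. The surfaces therefore meet cleanly along $C_1$, with excess bundle $\mathcal O(-1)$. The contribution is $-m'_{\beta_1,\beta_2-\beta_1}-m'_{\beta_1-\beta_2,\beta_2}$.
3. The curves are equal. Since $\mathcal S\to\mathcal X$ is unramified, the intersection is clean with excess bundle $N'$. By (4), the contribution is $\sum_{\beta'+\beta''=\beta_1}m'_{\beta',\beta''}-n_{0,\beta_1}(c_2(X))$.

In particular, $I$ is independent of the datum. Induction on divisibility in (7) gives $I(\beta_1,\beta_2)=n_{0,\beta_1}\cdot n_{0,\beta_2}$. Thus $m'$, extended by zero on noneffective classes, satisfies (2). Hence $m'=m$.

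### 6.3 Genus one

Type (c) of Lemma 5 contributes $\sum_{k|\beta}\frac{\sigma_1(k)}kn'_{1,\beta/k}$, by the weighted count of connected étale covers. For types (a) and (b) we use two models.

**The models.** Let $X_1$ be the product of a small resolution of $\{xy=z_1z_2\}$ with a line with coordinate $z_3$. Let $X_2$ be a small resolution of $\{xy=z_1z_2z_3\}$. They map smoothly to $\mathbb C^2$, by $(z_1-z_2,z_3)$ and $(z_1-z_2,z_2-z_3)$ respectively. The central fibre $A_n$ of $X_n$ is the minimal resolution of the $A_n$ singularity.

The exceptional curve of $A_n$ is good in $X_n$. For $X_2$, take coordinates $(p_1,p_2,z_1,z_3)$ at the node, with $z_2=p_1p_2$. The two components sweep out the transverse surfaces $\{p_2=z_1=0\}$ and $\{p_1=z_3=0\}$.

Let $\mathbb C^*$ act with weight $t\ne0$ on $z_1,z_2$, weight $u\neq0$ on $z_3$, and compatible weights on $x,y$. For $X_2$ take $u=t$. By virtual localization [GP], the equivariant genus one invariant of $X_n$ in a class $\theta$ is
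$$\Phi(\theta)=\int_{[\overline M_1(A_n,\theta)]^{\rm vir}}(1-\lambda/t)(1-\lambda/u),$$
where $\lambda$ is the Hodge class. This moduli space is proper, of virtual dimension zero.

The integral of $1$ vanishes, since $A_n$ deforms to an affine surface. The integral of $1-\lambda/t$ is the invariant of the threefold lying over a line through the origin of $\mathbb C^2$. Take the line $z_3=0$ for $X_1$, and a general line for $X_2$. In the latter case, moving the line off the origin leaves three disjoint $(-1,-1)$-curves, of classes $C_1$, $C_2$ and $C_1+C_2$. Using (T4) and $\lambda^2=0$, we get
$$\Phi(k\cdot\text{exceptional curve})=\frac{1+t/u}{12k},\qquad \Phi(k_1C_1+k_2C_2)=0\quad(k_1\ne k_2,\ k_i>0).\tag{8}$$

**Type (b).** Its multiplicity over a good nodal curve $C\subset X_v$ is
$$\int_{[\overline M_1(\mathcal S_v,\,k_1C_1+k_2C_2)]^{\rm vir}}e\big(H^1(f^*N')\big),$$
where $\mathcal S_v$ is the surface swept out by $C$. This depends only on the formal neighbourhood of $C$ in $\mathcal S_v$, and on the bundle $N'$ there. The neighbourhood is the versal deformation of $C$. The bundle is determined by $N'|_C$, because $H^1(C,\mathcal End\,N')=0$. So the multiplicity equals that for $X_2$, which is zero by (8).

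**Type (a).** Write $R=R_{\beta/k}$. Let $\Gamma_k\in A^1(R)$ be the pushforward of the virtual class of $\overline M_1(\mathcal S/R,k)$. In K-theory, $T_R=W+\ell$. So the virtual tangent class is $T_R+K$, where
$$K=T_{\mathfrak M_1}+R\pi'_*f^*(T_\pi+\pi^*\ell+N')-\ell.$$
Here $\mathfrak M_1$ is the stack of prestable genus one curves, $\pi'$ is the universal domain curve, and $T_\pi$ is the relative tangent complex. By (T2), $\Gamma_k$ is the codimension one part of the pushforward of
$$c(K)^{-1}\cap\Big(c(T_R)^{-1}\cap c_F\big(\overline M_1(\mathcal S/R,k)\big)\Big).\tag{9}$$

Expression (9) makes sense for any triple $(\mathcal S/R,\ell,N')$ in which:

* $R$ is smooth over the stack of genus zero curves with at most one node;
* $\ell$ is a line bundle on $R$;
* $N'$ has the fibre types of Lemma 4.

The class in large parentheses commutes with smooth base change, so it is pulled back from the stack of curves. Consequently $\Gamma_k$ is pulled back from a divisor class on the smooth quotient stack of all such triples.

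Define a line bundle $\ell'$ by $\det N'=\omega_\pi\otimes\pi^*\ell'$. The nodal divisor of the stack of triples is irreducible. Its complement is the classifying stack of $\mathbb G_m\times(SL_2\times GL_2)/\{\pm1\}$, whose rational characters are spanned by $\ell$ and $\ell'$. Hence there are constants $b_1,b_2,b_3$, depending only on $k$, with
$$\Gamma_k=b_1c_1(\ell)+b_2c_1(\ell')+b_3\delta.$$

Apply this equivariantly to the models, using finite-dimensional approximations of the Borel construction. There $R$ is an affine line of weight $u$, so $\Phi=\Gamma_k/u$. The weights of $(\ell,\ell',\delta)$ are $(u,2t,0)$ for $X_1$ and $(t,2t,t)$ for $X_2$. The weight of $\ell'$ is read off from $\det T_X=\ell\otimes\ell'$. Thus (8) gives
$$b_1=\frac1{12k},\qquad b_2=\frac1{24k},\qquad b_3=0.$$

On our $R$, the bundle $\det T_X$ is trivial, so $\ell'=\ell^{-1}$ and $\Gamma_k=c_1(\ell)/(24k)$. By (4) and §§6.1–6.2,
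$$\int\Gamma_k=\frac1{24k}\Big(\sum_{\beta_1+\beta_2=\beta/k}m_{\beta_1,\beta_2}-n_{0,\beta/k}(c_2(X))\Big).$$

Adding the three types gives (1), with $n'_1$ in place of $n_1$. Hence $n'_1=n_1$. Together with Proposition 9, this proves the Theorem. ∎

## 7. Two numerical checks

The equality $n_1=n'_1$ can be tested in the first degrees containing elliptic curves. These curves are plane cubics in $\mathbb P^3$, and complete intersections of type $(1,2)$ in $Q$. Each family is a twelve-dimensional projective bundle over the space of hyperplanes. On it, $W$ surjects onto the rank twelve bundle $H^1(C,K_B)$, so $n'_1$ is the top Chern number of that bundle.

Let $h$ be the hyperplane class of the base and $\zeta$ the relative hyperplane class. The Koszul resolutions give
$$n_{1,3}(K_{\mathbb P^3})=[h^3\zeta^{19}]\ \frac{(\zeta-h)^{10}(1+\zeta+h)^{35}}{(1+\zeta)^{20}(1+h)^4}=11200,$$
$$n_{1,4}(K_Q)=[h^4\zeta^{13}]\ \frac{(\zeta-h)^{5}(1+\zeta+h)^{30}}{(1+\zeta)^{14}(1+h)^5}=45150.$$
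The first value agrees with the table in [KP]. The second confirms the prediction of Chung–Lee [CL].
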